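\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the uniform relative deviation inequality for VC-subgraph classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Portier's relative deviation inequality for classes of $[0,1]$-valued functions. The exponential in the symmetrization step is replaced by a hyperbolic cosine, which makes the test function jointly convex in the empirical and true means. One application of Jensen's inequality then handles either tail, for sets and functions alike. The resulting statement is also stronger: the additive shift and the condition attached to it disappear, and only the level sets at one height at a time need to be counted. For classes of sets, the factor $(3/2)\,\mathbb S_{\mathcal A}(2n)$ in the lower tail becomes $\mathbb S_{\mathcal A}(2n)$. The associated bound for kernel density estimators follows, with smaller constants, by counting intervals.

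\medskip
\noindent\textbf{Keywords:} Vapnik--Chervonenkis inequality; Relative deviation; Symmetrization; Kernel density estimation.
\end{abstract}

\section{Introduction}

The inequalities of \citet{vc1971} compare frequencies with probabilities, simultaneously over a class of sets. Their relative versions give smaller errors to rarer sets, and are a standard route to fast rates in statistical learning \citep{vapnik1998}.

Throughout, $Z_1,\dots,Z_n$ are independent random variables with common law $P$ on a measurable space $S$, and $P_n$ is their empirical measure. We write $P(f)$ and $P_n(f)$ for the integrals of a function $f$. The shatter coefficient $\mathbb S_{\mathcal A}(m)$ of a class of sets $\mathcal A$ is the largest number of subsets that $\mathcal A$ can pick out of $m$ points. The classical relative inequality, in the form given by \citet{anthony1993}, states that for $t>0$,
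\[
\mathbb P\left(\exists A\in\mathcal A:\ P(A)-P_n(A)>t\sqrt{\frac{P(A)}n}\right)\le 4\,\mathbb S_{\mathcal A}(2n)\,e^{-t^2/4}.
\]
The factor $4$ comes from a lower bound on a binomial tail; see \citet{cortes2019} for a detailed treatment of both tails.

\citet{portier2026} avoids this binomial estimate by using Jensen's inequality. He lowers the factor to $3/2$, and obtains the factor $1$ for the opposite tail. His main result (Theorem~3 there) concerns a countable class $\mathcal F$ of $[0,1]$-valued functions and the class $\mathrm{sg}(\mathcal F)$ of its subgraphs $\{(z,y)\in S\times[0,1]:y<f(z)\}$. It asserts that, if $t,\gamma>0$ and $t\sqrt{n\gamma}\ge16/9$, then
\begin{equation}\label{eq:portier}
\begin{aligned}
\mathbb P\left(\exists f\in\mathcal F:\ P_n(f)-P(f)>\gamma+t\sqrt{\frac{P_n(f)}n}\right)&\le \mathbb S_{\mathrm{sg}(\mathcal F)}(2n)\,e^{-t^2/4},\\
\mathbb P\left(\exists f\in\mathcal F:\ P(f)-P_n(f)>\gamma+t\sqrt{\frac{P(f)}n}\right)&\le \mathbb S_{\mathrm{sg}(\mathcal F)}(2n)\,e^{-t^2/4}.
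\end{aligned}
\end{equation}
The proof uses the test function $\exp(s(a-b)/\sqrt{a+b})$, which is not convex in $(a,b)$. Jensen's inequality is therefore applied to one variable at a time, with the help of a three-part lemma on second derivatives. The failure of convexity is the reason for the shift $\gamma$ and the threshold $16/9$. For sets, it also requires a separate argument when $P_n(A)=0$, which leads to the factor $3/2$.

The purpose of this note is to show that these steps are unnecessary if one uses instead
\[
H(a,b)=2\cosh\left(s\,\frac{(a-b)_+}{\sqrt{a+b}}\right)-2,\qquad x_+=\max(x,0).
\]
This function is a power series with nonnegative coefficients in the convex function $(a-b)_+^2/(a+b)$, so it is jointly convex. A single Jensen step introduces the ghost sample and replaces each function by one of its level sets. Since $H$ vanishes when $a\le b$, the symmetry of Rademacher sums recovers the factor $2$ usually lost with a hyperbolic cosine. We obtain \eqref{eq:portier} for \emph{all} $t>0$ and $\gamma\ge0$, and the inequalities for sets become a special case.

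Several ingredients come from earlier work. The overall scheme (Markov, Jensen, random signs) and the use of uniform thresholds are those of \citet{portier2026}, who draws $2n$ thresholds where we draw one. Normalizing by the pooled sample already appears in \citet{anthony1993}. Our variational formula for $(a-b)_+^2/(a+b)$ is the device behind Corollary~1 of \citet{panchenko2003}, which transfers self-normalized tail bounds from two samples to one at the cost of a factor $e$. Jointly convex functions of training and ghost losses are used by \citet{hellstrom2022}, and the hyperbolic cosine is a classical test function; see, e.g., \citet{pinelis1994}. Level sets enter the relative inequality of \citet[Theorem~5.3]{vapnik1998}, recalled in \citet{panchenko2002}, where all heights are counted together. Counting them one height at a time is the idea behind the weak VC-major classes of \citet{baraud2016}. Our contribution is the choice of $H$ and the observation that it loses nothing in the constants.

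Sections~\ref{sec:sets} and~\ref{sec:functions} state the results for sets and for functions, and Section~\ref{sec:kde} applies them to kernel density estimation. The proofs are collected in Section~\ref{sec:proofs}; the whole argument for the main theorem is in Sections~\ref{sec:convex} and~\ref{sec:main}.

\section{The inequality for sets}\label{sec:sets}

All classes are taken nonempty and countable, so that the suprema below are measurable. For sets, the two tails satisfy the same bound.

\begin{theorem}\label{th:sets}
Let $\mathcal A$ be a countable class of measurable subsets of $S$. For all $n\ge1$ and $t>0$,
\[
\mathbb P\left(\exists A\in\mathcal A:\ P_n(A)-P(A)>t\sqrt{\frac{P_n(A)}n}\right)\le \mathbb S_{\mathcal A}(2n)\,e^{-t^2/4}
\]
and
\[
\mathbb P\left(\exists A\in\mathcal A:\ P(A)-P_n(A)>t\sqrt{\frac{P(A)}n}\right)\le \mathbb S_{\mathcal A}(2n)\,e^{-t^2/4}.
\]
\end{theorem}

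The first inequality is in Theorem~1 of \citet{portier2026}, where the second has an extra factor $3/2$ and the optimality of the two constants is left open. For bounds valid for all classes and all $t>0$, the best constant is $1$ in both tails. Indeed, take $\mathcal A=\{A\}$ and $t=\varepsilon/2$, with $P(A)=1-\varepsilon$ for the first inequality and $P(A)=\varepsilon$ for the second. The left-hand side is then at least $(1-\varepsilon)^n$, which tends to $1$ as $\varepsilon\to0$. This example concerns small $t$ only, and says nothing about the exponent $t^2/4$.

\section{The inequality for functions}\label{sec:functions}

Let $\mathcal F$ be a class of $[0,1]$-valued functions on $S$. We measure its size through its level sets, by setting
\[
\mathcal A_y=\bigl\{\{z\in S:f(z)>y\}:f\in\mathcal F\bigr\},\qquad
\mathbb L_{\mathcal F}(m)=\max_{0<y<1}\mathbb S_{\mathcal A_y}(m).
\]
The level set $\{f>y\}$ contains $z$ exactly when the subgraph of $f$ contains $(z,y)$. Hence
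\begin{equation}\label{eq:levels}
\mathbb L_{\mathcal F}(m)\le\mathbb S_{\mathrm{sg}(\mathcal F)}(m).
\end{equation}

\begin{theorem}\label{th:main}
Let $\mathcal F$ be a countable class of measurable functions from $S$ to $[0,1]$. For all $n\ge1$ and $t>0$,
\begin{equation}\label{eq:upper}
\mathbb P\left(\exists f\in\mathcal F:\ P_n(f)-P(f)>t\sqrt{\frac{P_n(f)+P(f)}{2n}}\right)\le \mathbb L_{\mathcal F}(2n)\,e^{-t^2/4}
\end{equation}
and
\begin{equation}\label{eq:lower}
\mathbb P\left(\exists f\in\mathcal F:\ P(f)-P_n(f)>t\sqrt{\frac{P_n(f)+P(f)}{2n}}\right)\le \mathbb L_{\mathcal F}(2n)\,e^{-t^2/4}.
\end{equation}
\end{theorem}

This contains \eqref{eq:portier}, for every $t>0$ and $\gamma\ge0$. Indeed, if $P_n(f)-P(f)>\gamma+t\sqrt{P_n(f)/n}$, then $P_n(f)\ge(P_n(f)+P(f))/2$, so the event in \eqref{eq:upper} occurs. In the same way, the second event in \eqref{eq:portier} is included in that of \eqref{eq:lower}, and it remains to use \eqref{eq:levels}. Theorem~\ref{th:sets} is the case $\gamma=0$, $\mathcal F=\{\mathbf 1_A:A\in\mathcal A\}$, for which $\mathbb L_{\mathcal F}=\mathbb S_{\mathcal A}$. If subgraphs are defined by $y\le f(z)$, everything holds with the same proof and the level sets $\{f\ge y\}$.

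Solving for the deviation gives bounds of Bernstein type.

\begin{corollary}\label{cor:bernstein}
Under the assumptions of Theorem~\ref{th:main}, let $\delta\in(0,1)$ and $\ell=\log(\mathbb L_{\mathcal F}(2n)/\delta)$. With probability at least $1-\delta$, every $f\in\mathcal F$ satisfies
\[
n(P_n(f)-P(f))\le\left(\sqrt{4nP(f)\,\ell}+2\ell\right)\wedge\sqrt{4nP_n(f)\,\ell}.
\]
The same statement holds with $P$ and $P_n$ exchanged.
\end{corollary}

In Corollary~4 of \citet{portier2026}, the additive terms in the two members of the minimum are $12\ell$ and $4\ell$, with $\ell$ defined through subgraphs. Here they are $2\ell$ and $0$.

\section{Application to kernel density estimation}\label{sec:kde}

Level sets are easy to count for kernels, because translating and rescaling an interval gives an interval. Suppose that $S=\mathbb R$ and that $P$ has a density. For a kernel $K:\mathbb R\to[0,1]$, a point $x\in\mathbb R$ and a bandwidth $h>0$, put
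\[
\psi_{x,h}(z)=K\left(\frac{x-z}h\right),\qquad
\hat f_{n,h}(x)=\frac{P_n(\psi_{x,h})}h,\qquad
f_h(x)=\frac{P(\psi_{x,h})}h.
\]
Thus $\hat f_{n,h}$ is the kernel estimator and $f_h$ is its expectation. We assume that, for some $q\ge1$,
\begin{equation}\label{eq:kernel}
\{K>y\}\text{ is a union of at most $q$ intervals, for every }y\in(0,1).
\end{equation}
This covers the kernels of \citet[Section~4]{portier2026}. For those, $\mathbb R$ splits into $q$ intervals on each of which $K$ is first nondecreasing and then nonincreasing, so each piece contributes at most one interval to $\{K>y\}$.

\begin{theorem}\label{th:kde}
Assume \eqref{eq:kernel}. Let $n\ge1$, $\delta\in(0,1)$, and let $T$ be a countable subset of $\mathbb R\times(0,\infty)$. With probability at least $1-2\delta$, every $(x,h)\in T$ satisfies
\[
|\hat f_{n,h}(x)-f_h(x)|\le\sqrt{\frac{8q}{nh}\left(\hat f_{n,h}(x)\wedge f_h(x)\right)\log\left(\frac{3n}\delta\right)}+\frac{4q}{nh}\log\left(\frac{3n}\delta\right).
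\]
\end{theorem}

The bandwidth-uniform bound in Theorem~8 of \citet{portier2026} has $40q$ and $120q$ in place of $8q$ and $4q$, and requires one-sided continuity of the monotone pieces of $K$.

\section{Proofs}\label{sec:proofs}

\subsection{A joint convexity lemma}\label{sec:convex}

For $s>0$ and $a,b\ge0$, with the convention $0/0=0$, let
\[
\varphi(r)=e^{sr}+e^{-sr}-2,\qquad H(a,b)=\varphi\left(\frac{(a-b)_+}{\sqrt{a+b}}\right).
\]
The function $\varphi$ is even, vanishes at $0$ and increases on $[0,\infty)$.

\begin{lemma}\label{lem:convex}
The function $H$ is convex on $[0,\infty)^2$.
\end{lemma}

\begin{proof}
The function
\[
u(a,b)=\frac{(a-b)_+^2}{a+b}=\sup_{\lambda\ge0}\left\{2\lambda(a-b)-\lambda^2(a+b)\right\}
\]
is nonnegative, and convex as a supremum of linear functions. Its powers are therefore convex, and so is $H=2\sum_{k\ge1}s^{2k}u^k/(2k)!$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}\label{sec:main}

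Set $s=t/\sqrt2$, $w=e^{s^2/2}=e^{t^2/4}$ and $N=\mathbb L_{\mathcal F}(2n)$. Let $p$ be the probability in \eqref{eq:upper}; we must show that $p\le N/w$. The event in question reads $\sup_fH(nP_n(f),nP(f))>\varphi(s)$, so Markov's inequality gives
\begin{equation}\label{eq:markov}
\varphi(s)\,p\le\mathbb E\sup_{f\in\mathcal F}H(nP_n(f),nP(f)).
\end{equation}

\medskip
\noindent\emph{Symmetrization.} Let $Z'$ be a copy of $Z=(Z_1,\dots,Z_n)$, let $Y$ be uniform on $(0,1)$, and let $\eta_1,\dots,\eta_n$ be uniform random signs, all independent of each other and of $Z$. Define
\[
v_i(f)=\mathbf 1_{\{f(Z_i)>Y\}},\qquad v_i'(f)=\mathbf 1_{\{f(Z_i')>Y\}},\qquad
c_i(f)=\frac{v_i(f)-v_i'(f)}{\sqrt{\sum_j(v_j(f)+v_j'(f))}}.
\]
Given $Z$, the pair $(\sum_iv_i(f),\sum_iv_i'(f))$ has mean $(nP_n(f),nP(f))$. Lemma~\ref{lem:convex} and Jensen's inequality give
\begin{equation}\label{eq:sym}
\begin{aligned}
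\mathbb E\sup_{f\in\mathcal F}H(nP_n(f),nP(f))
&\le\mathbb E\sup_{f\in\mathcal F}H\Bigl(\sum_iv_i(f),\sum_iv_i'(f)\Bigr)\\
&=\mathbb E\sup_{f\in\mathcal F}\varphi\Bigl(\Bigl(\sum_i\eta_ic_i(f)\Bigr)_+\Bigr).
\end{aligned}
\end{equation}
The equality holds because exchanging $Z_i$ and $Z_i'$ whenever $\eta_i=-1$ preserves the law of $(Z,Z',Y)$ and turns $c_i(f)$ into $\eta_ic_i(f)$.

\medskip
\noindent\emph{Counting.} Fix $(Z,Z',Y)$. As $f$ varies, the vector $c=(c_i(f))_{i\le n}$ takes at most $N$ values. Each satisfies $\sum_ic_i^2\le1$, since $(v-v')^2\le v+v'$ for $v,v'\in\{0,1\}$. The sum $R=\sum_i\eta_ic_i$ is symmetric and $\cosh x\le e^{x^2/2}$, so
\[
\mathbb E_\eta\,\varphi(R_+)=\tfrac12\,\mathbb E_\eta\,\varphi(R)=\prod_{i=1}^n\cosh(sc_i)-1\le w-1.
\]
Bounding the last supremum in \eqref{eq:sym} by the sum over these vectors, we get from \eqref{eq:markov} that $\varphi(s)\,p\le N(w-1)$. If $w\ge2$, then
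\[
\varphi(s)=w^2+w^{-2}-2\ge w^2-w=w(w-1),
\]
and $p\le N/w$ follows.

\medskip
\noindent\emph{The case $w<2$.} The bound $N/w$ exceeds $1$ unless $N=1$. In that case $\mathcal F$ consists of a single function $f$, because two functions that differ at a point are separated there by some level $y\in(0,1)$. The centered variable $X=n(P_n(f)-P(f))$ has variance at most $\mu=nP(f)$. If $\mu=0$, then $p=0$. Otherwise Cantelli's inequality, $\mathbb P(X\ge x)\le\mu/(\mu+x^2)$ for $x>0$, yields
\[
p\le\mathbb P(X\ge s\sqrt\mu)\le\frac1{1+s^2}\le\frac1w,
\]
since $s^2=2\log w\ge2(w-1)/w\ge w-1$.

\medskip
This proves \eqref{eq:upper}. For \eqref{eq:lower}, use $H(b,a)$ in place of $H(a,b)$; the only effect is to change the signs of $R$ and $X$. \qed

\subsection{Proof of Corollary~\ref{cor:bernstein}}

Take $t=2\sqrt\ell$ in \eqref{eq:upper}. With probability at least $1-\delta$, for every $f$ such that $X=n(P_n(f)-P(f))$ is positive,
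\[
X^2\le2\ell n(P_n(f)+P(f)).
\]
The right-hand side is at most $4\ell nP_n(f)$, which gives one bound. It also equals $2\ell X+4\ell nP(f)$, so that
\[
X\le\ell+\sqrt{\ell^2+4\ell nP(f)}\le2\ell+\sqrt{4\ell nP(f)}.
\]
Both bounds are trivial when $X\le0$. The statement with $P$ and $P_n$ exchanged follows from \eqref{eq:lower} in the same way. \qed

\subsection{Proof of Theorem~\ref{th:kde}}

Let $\mathcal F=\{\psi_{x,h}:(x,h)\in T\}$. By \eqref{eq:kernel}, each level set $\{\psi_{x,h}>y\}=x-h\{K>y\}$ is a union of at most $q$ intervals. Intervals pick at most $1+m(m+1)/2\le(m+1)^2$ subsets out of $m$ points. Hence $\mathbb L_{\mathcal F}(2n)\le(2n+1)^{2q}\le(3n)^{2q}$, and $\ell\le2q\log(3n/\delta)$. The two statements of Corollary~\ref{cor:bernstein} show that, with probability at least $1-2\delta$, every $\psi\in\mathcal F$ satisfies
\[
n|P_n(\psi)-P(\psi)|\le\sqrt{4n\,(P_n(\psi)\wedge P(\psi))\,\ell}+2\ell.
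\]
Taking $\psi=\psi_{x,h}$ and dividing by $nh$ gives the result. \qed

\end{document}
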